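\documentclass[reqno]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\eq}{x^{\ast}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\dnorm}[1]{\lVert #1\rVert_{\ast}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}\ }
\DeclareMathOperator*{\argmax}{arg\,max}

\title[Gaussian concentration of regularized learning]
{Regularized Learning in Strongly Monotone Games:\\ Sharp Gaussian Concentration}
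\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study how closely regularized learning tracks the equilibrium of a strongly monotone game under persistent noise.
Lotidis, Mertikopoulos, Bambos and Blanchet showed that, if the equilibrium is interior, the long-run fraction of time spent at distance more than $r$ from it is $O(1/r^{2})$.
We prove a Gaussian tail bound with the optimal exponent, in continuous time and, for sub-Gaussian noise and small constant step-sizes, in discrete time.
The bound holds for the last iterate, for every strongly convex regularizer, and wherever the equilibrium lies; the noise may be degenerate.
It involves an additive constant $C$ that depends on the dimension $d$ and the condition number $\kappa$ of the game, with $\log C\le\kappa^{O(d)}$ for large $\kappa$.
We show that this dependence is necessary: there are three-player games that force $\log C\ge\kappa^{\Omega(d)}$, even when play starts at equilibrium.
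\end{abstract}

\maketitle

\section{Introduction}

Under ``follow-the-regularized-leader'' (FTRL), each player of a repeated game keeps a running sum of payoff gradients and plays a regularized best response to it.
If the gradients are noisy and the learning rate is constant, play does not settle down in general, and the object of interest is its distribution.
For strongly monotone games, Lotidis et al.~\cite{LMBB} showed that this distribution concentrates near the Nash equilibrium $\eq$.
Their Theorems~2 and~4 state that, if $\eq$ is interior and the noise is nondegenerate, the long-run fraction of time spent at distance more than $r$ from $\eq$ is at most $r_{\sigma}^{2}/r^{2}$, for an explicit radius $r_{\sigma}$ that depends on the noise.
This leaves three questions:
\begin{quote}
\centering\itshape
How fast does the tail really decay?\\
Is play close to equilibrium at a given time, or only on average over time?\\
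Does the answer depend on the regularizer, or on where the equilibrium lies?
\end{quote}

\para{Contributions and related work}
Consider an $\alpha$-strongly monotone game in dimension $d$ with condition number $\kappa$, a $K$-strongly convex regularizer, and noise of intensity $\sigma$, and put $s^{2}=\sigma^{2}/(\alpha K)$.
In continuous time we prove that, for each $t$ and with probability at least $1-\delta$,
\begin{equation}
\label{eq:intro}
\norm{X(t)-\eq}^{2}\le(1+\eps)\,s^{2}\log\frac1\delta+C(d,\kappa,\eps)\Big(s^{2}+\frac{F_{0}}{\alpha t}\Big),
\end{equation}
where $F_{0}$ measures the initial distance to equilibrium.
Specifically:
\begin{enumerate}
\item
\emph{The tail is Gaussian, with the optimal exponent.}
The bound \eqref{eq:intro} replaces the decay $1/r^{2}$ by $\exp(-(1-o(1))\,r^{2}/s^{2})$, which is exact for quadratic games.
It needs no interiority, no ellipticity, and no property of the regularizer other than strong convexity (Theorem~\ref{thm:cont}).
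The same holds in discrete time for sub-Gaussian noise and small step-sizes (Theorem~\ref{thm:disc}).
\item
\emph{The additive constant has the right order of growth.}
One would hope for $C$ to be polynomial in $d$ and $\kappa$, but this is false.
For fixed $\eps$ and large $d$ and $\kappa$, the best constant satisfies $\log\log C=\Theta(d\log\kappa)$ (Theorems~\ref{thm:cont} and~\ref{thm:lower}).
If the regularizer is smooth around an interior equilibrium, a long-run bound holds with a constant linear in $d$ (Proposition~\ref{prop:regular}).
\end{enumerate}

The closest earlier results are of two kinds.
For general regularizers, occupation bounds of order $1/r^{2}$ appear in \cite{MS18} for convex minimization, in \cite{LMBB} for games, and in \cite{CM26} for minimization under L\'evy noise.
The last-iterate rates of \cite{CM26} assume strong convexity \emph{relative to the regularizer}, and those of \cite{AIMM21}, for optimistic mirror descent, depend on the growth of the Bregman divergence near the solution.
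For Euclidean or contractive schemes more is known: ergodicity \cite{VGCX24}, sub-Gaussian concentration \cite{MG23,Cha26}, Gaussian approximation \cite{WWN26}, and large deviations \cite{AIMM24}.
These results do not cover FTRL with a general regularizer, which need not be a contraction.
To our knowledge, \eqref{eq:intro} is the first last-iterate bound for FTRL in strongly monotone games that is uniform over regularizers.

Several ingredients of the proofs come from earlier work.
The Fenchel coupling is used as an energy as in \cite{MS18,LMBB}, and absorbing the variance of a martingale into the drift is standard, see e.g.\ \cite{LNN23}.
Comparing the last iterate with earlier iterates goes back to \cite{Zha04,SZ13}.
Our packing argument resembles the length bounds for self-contracted curves \cite{MP91,DDDL15}, and a dimension-dependent last-iterate error is also known for the subgradient method \cite{BCCP26}.
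The regularizer in our lower bound is built by convex interpolation, as in \cite[Theorem~24.8]{Roc70} and \cite{THG17}.
Tailored regularizers were used in \cite{VSSK26} to show that mirror descent is sensitive to its initialization.

\section{Preliminaries}
\label{sec:prelims}

\subsection{Games and equilibria}
Each of finitely many players picks an action $x_{i}$ from a closed convex set $\X_{i}$.
We write $\X=\prod_{i}\X_{i}\subseteq\R^{d}$, and we equip $\R^{d}$ with an arbitrary norm $\norm{\cdot}$, with dual norm $\dnorm{\cdot}$.
The payoff $u_{i}$ is concave and differentiable in $x_{i}$, and $v=(\nabla_{x_{i}}u_{i})_{i}$.
Throughout, we assume that, for some $0<\alpha\le L$ and all $x,x'\in\X$,
\begin{equation}
\label{eq:mon}
\ip{v(x')-v(x)}{x'-x}\le-\alpha\norm{x'-x}^{2},
\qquad
\dnorm{v(x')-v(x)}\le L\norm{x'-x}.
\end{equation}
The \emph{condition number} is $\kappa=L/\alpha$.
Such a game has a unique Nash equilibrium $\eq$, characterized by $\ip{v(\eq)}{x-\eq}\le0$ for all $x\in\X$.
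We allow $\eq$ to lie on the boundary of $\X$, and $v(\eq)$ to be nonzero.

\subsection{Regularized learning}
A \emph{regularizer} is a continuous function $h(x)=\sum_{i}h_{i}(x_{i})$ on $\X$ that is $K$-strongly convex for $\norm{\cdot}$.
With $h^{\ast}$ its convex conjugate, the \emph{mirror map} and the \emph{Fenchel coupling} are
\[
Q(y)=\argmax_{x\in\X}\{\ip{y}{x}-h(x)\},
\qquad
F(p,y)=h(p)+h^{\ast}(y)-\ip{y}{p}.
\]
We use the following standard facts \cite[Appendix~B]{LMBB}: $Q$ is $(1/K)$-Lipschitz; $x=Q(y)$ if and only if $y\in\partial h(x)$, if and only if $F(x,y)=0$; and
\begin{equation}
\label{eq:fench}
F(p,y)\ge\tfrac K2\norm{Q(y)-p}^{2}\qquad\text{for all $p\in\X$ and all $y$.}
\end{equation}
The initial score $y_{0}$ is deterministic, and $F_{0}=F(\eq,y_{0})$.

\section{Concentration in continuous time}
\label{sec:cont}

\subsection{The dynamics}
As in \cite{LMBB}, we consider
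\begin{equation}
\label{eq:SFTRL}
\tag{S-FTRL}
dY(t)=v(X(t))\,dt+G(X(t))\,dW(t),\qquad X(t)=Q(Y(t)),\qquad Y(0)=y_{0},
\end{equation}
where $W$ is a standard Brownian motion and the diffusion matrix $G$ is Lipschitz.
We assume that $\norm{G(x)^{\top}z}_{2}\le\sigma\norm{z}$ for some $\sigma>0$ and all $x\in\X$, $z\in\R^{d}$.
The \emph{noise scale} $s$ is defined by $s^{2}=\sigma^{2}/(\alpha K)$.

\subsection{Two examples}
\label{sec:examples}
The first example identifies the best possible tail.
Take $\X=\R$, $v(x)=-\alpha x$, $h(x)=Kx^{2}/2$ and $G=\sigma$.
Then $X$ is an Ornstein--Uhlenbeck process with stationary variance $s^{2}/2$, so
\begin{equation}
\label{eq:OU}
\lim_{t\to\infty}\prob(|X(t)|>r)=\exp\big(-(1+o(1))\,r^{2}/s^{2}\big)\qquad\text{as $r/s\to\infty$.}
\end{equation}

The second example shows the difficulty.
Strong monotonicity makes the energy $F(\eq,Y)$ decrease at rate $\alpha\norm{X-\eq}^{2}$, up to noise.
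If this rate dominated the energy, a Gr\"onwall argument would control $X(t)$.
However, on the Euclidean unit disk with $h(x)=\norm{x}^{2}/2$ and $\norm{\eq}=1$, we have
\[
F(\eq,y)=\tfrac12\norm{y}\,\norm{Q(y)-\eq}^{2}\qquad\text{whenever $\norm{y}\ge1$.}
\]
Thus, the process can store arbitrarily much energy while play stays close to equilibrium.
A bound on time averages does not prevent this energy from being released in a short burst.

\subsection{Analysis and results}
Our main result shows that the exponent in \eqref{eq:OU} is nevertheless valid in general.

\begin{theorem}[Gaussian concentration]
\label{thm:cont}
For every $\eps\in(0,1]$ there is a constant $C=C(d,\kappa,\eps)$, with
\begin{equation}
\label{eq:C}
\log C\le(c_{0}\kappa/\eps)^{d+3}\qquad\text{for an absolute constant $c_{0}$,}
\end{equation}
such that the following holds under \eqref{eq:SFTRL}.
For all $t>0$ and $\delta\in(0,1)$, with probability at least $1-\delta$,
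\begin{equation}
\label{eq:cont}
\norm{X(t)-\eq}^{2}\le(1+\eps)\,s^{2}\log\frac1\delta+C\Big(s^{2}+\frac{F_{0}}{\alpha t}\Big).
\end{equation}
\end{theorem}

\begin{corollary}[Long-run distribution]
\label{cor:longrun}
For all $r>0$ and $\eps\in(0,1]$,
\begin{equation}
\label{eq:longrun}
\limsup_{t\to\infty}\prob\big(\norm{X(t)-\eq}>r\big)\le\exp\Big(-\frac{r^{2}-Cs^{2}}{(1+\eps)s^{2}}\Big).
\end{equation}
The same bound holds for the limit superior of the expected fraction of time spent at distance more than $r$ from $\eq$.
\end{corollary}

In particular, \eqref{eq:longrun} bounds the limiting occupation measure of \cite[Theorem~2]{LMBB} whenever the latter exists.
By \eqref{eq:OU}, the factor $1+\eps$ cannot be replaced by any number less than $1$.
The constant $C$ is very large, and our next result shows that it has to be.

\begin{theorem}[Lower bound]
\label{thm:lower}
There is an absolute constant $\kappa_{0}$ with the following property.
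For all $\kappa\ge\kappa_{0}$ and $d\ge80$, there are a three-player game on the Euclidean space $\X=\R^{d}$ that satisfies \eqref{eq:mon} with $L=\kappa\alpha$, a diffusion matrix $G=\sigma I$, a number $\tau_{\ast}>0$, and $1$-strongly convex regularizers $h^{T}$, defined for all large $T$, such that:
\begin{enumerate}
\item the initial score $y_{0}=0$ gives $X(0)=\eq$, so $F_{0}=0$;
\item the solution $X^{T}$ of \eqref{eq:SFTRL} with regularizer $h^{T}$ satisfies
\[
\lim_{T\to\infty}\prob\Big(\norm{X^{T}(\tau_{\ast}T)-\eq}^{2}\ge\exp\big(\kappa^{d/320}\big)\,s^{2}\Big)=1.
\]
\end{enumerate}
Hence, every constant $C$ for which Theorem~\ref{thm:cont} holds satisfies $C\ge\exp(\kappa^{d/320})-2$.
\end{theorem}

In this construction, the third player turns the noise into a steady push on the other two.
Their regularizer converts the push into a spiral along which the distance to equilibrium doubles $\kappa^{\Omega(d)}$ times, each time faster than before.
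The proofs are in Appendix~\ref{app:cont}.
We deduce Theorem~\ref{thm:cont} from its discrete-time counterpart, to which we turn next.

\section{Concentration in discrete time}
\label{sec:disc}

\subsection{The algorithm}
With a constant step-size $\gamma>0$, the players follow
\begin{equation}
\label{eq:FTRL}
\tag{FTRL}
y_{t+1}=y_{t}+\gamma\big(v(x_{t})+U_{t}\big),\qquad x_{t}=Q(y_{t}),\qquad t=0,1,\dotsc
\end{equation}
The noise $U_{t}$ is $\F_{t+1}$-measurable for some filtration $(\F_{t})$, and conditionally sub-Gaussian:
\begin{equation}
\label{eq:subG}
\ex\big[e^{\ip{U_{t}}{z}}\,\big|\,\F_{t}\big]\le e^{\sigma^{2}\norm{z}^{2}/2}\qquad\text{for all $z\in\R^{d}$.}
\end{equation}
It may depend on the entire past, and it need not have a density.
In discrete time, the noise scale is defined by $s^{2}=\gamma\sigma^{2}/(\alpha K)$.

\subsection{Analysis and results}

\begin{theorem}[Gaussian concentration]
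\label{thm:disc}
Let $\eps\in(0,1]$ and $\gamma\le\eps\alpha K/(320L^{2})$.
There is a constant $C=C(d,\kappa,\eps)$ satisfying \eqref{eq:C} such that, for all $t\ge1$ and $\delta\in(0,1)$, with probability at least $1-\delta$,
\begin{equation}
\label{eq:disc}
\norm{x_{t}-\eq}^{2}\le(1+\eps)\,s^{2}\log\frac1\delta+C\Big(s^{2}+\frac{F_{0}}{\alpha\gamma t}\Big).
\end{equation}
Consequently, the bounds of Corollary~\ref{cor:longrun} hold for $x_{t}$ with this $\eps$, and almost surely
\[
\limsup_{t\to\infty}\frac{\norm{x_{t}-\eq}^{2}}{\log t}\le(1+\eps)s^{2}.
\]
\end{theorem}

The bound does not involve the size of $v$, not even $\dnorm{v(\eq)}$.
Without noise we may let $\sigma\to0$, which gives the last-iterate rate $\norm{x_{t}-\eq}^{2}\le CF_{0}/(\alpha\gamma t)$ for every regularizer.

\begin{remark}
Theorem~4 of \cite{LMBB} assumes only that the noise has bounded variance, rather than \eqref{eq:subG}, and it does not restrict $\gamma$.
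A Gaussian tail requires light-tailed noise: in the first example of Section~\ref{sec:examples}, $x_{t+1}$ contains the summand $\gamma U_{t}/K$.
A step-size of order $\alpha K/L^{2}$ is also needed on unbounded domains.
Indeed, let $J$ be a rotation of $\R^{2}$ by $\pi/2$, $v(x)=-\alpha x+\sqrt{L^{2}-\alpha^{2}}\,Jx$, and $h(x)=K\norm{x}_{2}^{2}/2$.
Then the noiseless iterates diverge from any $x_{0}\ne0$ when $\gamma>2\alpha K/L^{2}$.
\end{remark}

If the energy is bounded near equilibrium, a standard drift argument gives a much smaller constant.

\begin{proposition}[Bounded energy]
\label{prop:regular}
In the setting of Theorem~\ref{thm:disc}, let $r_{0}^{2}=640\,d\,s^{2}/\eps$ and suppose that $\bar F=\sup\{F(\eq,y):\norm{Q(y)-\eq}\le r_{0}\}$ is finite.
Then, for all $r>0$,
\[
\limsup_{t\to\infty}\prob\big(\norm{x_{t}-\eq}>r\big)\le2\exp\Big(-\frac{r^{2}-r_{0}^{2}-2\bar F/K}{(1+\eps)s^{2}}\Big).
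\]
The same holds for $X(t)$ in the setting of Theorem~\ref{thm:cont}.
\end{proposition}

For instance, suppose that the ball of radius $r_{0}$ around $\eq$ in the affine hull of $\X$ lies in the relative interior of $\X$, and that $\nabla h$ is $L_{h}$-Lipschitz on it.
Then $2\bar F\le L_{h}r_{0}^{2}$, so the offset is linear in $d$.

We prove these results in Appendix~\ref{app:disc}.
The idea for Theorem~\ref{thm:disc} is to look backward from time $t$ over windows of dyadic length.
On the longest window, the mean squared distance to $\eq$ is small by the usual energy estimate.
If it were much larger on a short window, it would cross many well-separated levels as the window grows.
Each crossing defines a normalized displacement of the scores.
These displacements are bounded, and the monotonicity of $Q$ keeps them far from each other, so there can only be $(c_{0}\kappa/\eps)^{d}$ of them.
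This gives \eqref{eq:disc} with a large constant in front of $\log(1/\delta)$.
To get the sharp constant, we then find a window that starts at a point where play is close to $\eq$, and we restart the energy estimate from there.

\section{Concluding remarks}

In strongly monotone games, regularized learning has Gaussian tails, with the exponent of the quadratic case.
Uniformly over regularizers, this behavior sets in at a radius that is doubly exponential in the dimension, and for the last iterate it cannot set in much earlier.
Below that radius, the time-averaged bound of \cite{LMBB} can be the better one.
The regularizer in Theorem~\ref{thm:lower} depends on the time horizon, so we leave open whether the constant in the long-run bound \eqref{eq:longrun} can be made smaller for general regularizers.
We also make no claim that the law of play converges; our bounds do not require it.

\appendix

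\section{Auxiliary estimates}
\label{app:aux}

\subsection{Normalization}
In \eqref{eq:FTRL}, make the substitutions
\[
x\mapsto\frac{x-\eq}{s},\qquad y\mapsto\frac{y}{Ks},\qquad h\mapsto\frac{h}{Ks^{2}},\qquad v\mapsto\frac{v}{\alpha s},\qquad\gamma\mapsto\frac{\gamma\alpha}{K}.
\]
They preserve the form of the algorithm and of the claimed bounds.
In Appendices~\ref{app:aux} and~\ref{app:disc}, we may therefore assume that $\eq=0$, $\alpha=K=s=1$, $L=\kappa$, and
\begin{equation}
\label{eq:normal}
y_{n+1}=y_{n}+\gamma v(x_{n})+\zeta_{n},\qquad\ex\big[e^{\ip{\zeta_{n}}{z}}\,\big|\,\F_{n}\big]\le e^{\gamma\norm{z}^{2}/2}.
\end{equation}
Put $\theta=\eps/10$ and $\lambda=2(1-\theta)(1-2\theta)$.
Then
\begin{equation}
\label{eq:params}
\gamma\le\frac{\theta}{32\kappa^{2}},\qquad1\le\lambda\le2,\qquad\frac2\lambda\le1+5\theta.
\end{equation}
Let $g=-v(0)$ and $D(x)=\norm{x}^{2}+\ip{g}{x}$.
For all $x\in\X$, we have
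\begin{equation}
\label{eq:D}
\ip{g}{x}\ge0,\qquad\ip{v(x)}{x}\le-D(x),\qquad\dnorm{v(x)+g}\le\kappa\norm{x}.
\end{equation}
Finally, let $\Phi(y)=F(0,y)$.
If $x=Q(y)$ and $x'=Q(y')$, then $F(x,y')=\Phi(y')-\Phi(y)-\ip{y'-y}{x}$, so \eqref{eq:fench} gives
\begin{equation}
\label{eq:convex}
\Phi(y')\ge\Phi(y)+\ip{y'-y}{x}+\tfrac12\norm{x'-x}^{2}.
\end{equation}
Exchanging $y$ and $y'$ and adding shows that $Q$ is monotone: $\ip{y'-y}{x'-x}\ge0$.

\subsection{Noise and energy}
We use the usual volume bound: in a $d$-dimensional normed space, a ball of radius $R$ contains at most $(1+2R/r)^{d}$ points with pairwise distances at least $r$.

\begin{lemma}
\label{lem:subG}
If $\ex\,e^{\ip{\zeta}{z}}\le e^{a\norm{z}^{2}/2}$ for all $z$, then $\ex\,e^{\dnorm{\zeta}^{2}/(16a)}\le e^{2d}$.
\end{lemma}

\begin{proof}
The unit ball has a $\frac12$-net with at most $5^{d}$ points, and $\dnorm{\zeta}\le2\max_{z}\ip{\zeta}{z}$ over this net.
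If $\norm{z}\le1$ and $\chi$ is an independent standard Gaussian, then
$\ex\,e^{\ip{\zeta}{z}^{2}/(4a)}=\ex\,e^{\chi\ip{\zeta}{z}/\sqrt{2a}}\le\ex\,e^{\chi^{2}/4}=\sqrt2$.
Summing over the net gives $\sqrt2\cdot5^{d}\le e^{2d}$.
\end{proof}

\begin{lemma}
\label{lem:step}
Let $V_{n}=\Phi(y_{n})+(1-2\theta)\gamma\norm{x_{n}}^{2}$, so that $\frac12\norm{x_{n}}^{2}\le V_{n}\le2\Phi(y_{n})$.
Then
\begin{equation}
\label{eq:step}
V_{n+1}\le V_{n}-\theta\gamma D(x_{n+1})+32d\gamma+\psi_{n},
\end{equation}
where $\psi_{n}$ is $\F_{n+1}$-measurable and $\ex[e^{\lambda\psi_{n}}\mid\F_{n}]\le1$.
\end{lemma}

\begin{proof}
Write $\Delta=\norm{x_{n+1}-x_{n}}$.
By \eqref{eq:convex}, \eqref{eq:D} and the Lipschitz continuity of $v$,
\begin{align*}
\Phi(y_{n+1})-\Phi(y_{n})
&\le\ip{\gamma v(x_{n})+\zeta_{n}}{x_{n+1}}-\tfrac12\Delta^{2}\\
&\le-\gamma D(x_{n+1})+\ip{\zeta_{n}}{x_{n}}+\big(\gamma\kappa\norm{x_{n+1}}+\dnorm{\zeta_{n}}\big)\Delta-\tfrac12\Delta^{2}\\
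&\le-\gamma D(x_{n+1})+\ip{\zeta_{n}}{x_{n}}+\gamma^{2}\kappa^{2}\norm{x_{n+1}}^{2}+\dnorm{\zeta_{n}}^{2}.
\end{align*}
Since $\gamma\kappa^{2}\le\theta$ and $\norm{x}^{2}\le D(x)$, this gives \eqref{eq:step} with
\[
\psi_{n}=\ip{\zeta_{n}}{x_{n}}+\dnorm{\zeta_{n}}^{2}-(1-2\theta)\gamma\norm{x_{n}}^{2}-32d\gamma.
\]
Conditionally on $\F_{n}$, we have
\[
\big(\ex\,e^{\lambda\ip{\zeta_{n}}{x_{n}}/(1-\theta)}\big)^{1-\theta}\le e^{\lambda(1-2\theta)\gamma\norm{x_{n}}^{2}},
\qquad
\big(\ex\,e^{\lambda\dnorm{\zeta_{n}}^{2}/\theta}\big)^{\theta}\le e^{32\lambda d\gamma}.
\]
The first bound follows from \eqref{eq:normal} and the definition of $\lambda$.
The second follows from Lemma~\ref{lem:subG} and Jensen's inequality, because $16\gamma\lambda/\theta\le1$.
H\"older's inequality completes the proof.
\end{proof}

\section{Proofs in discrete time}
\label{app:disc}

\subsection{Proof of Theorem~\ref{thm:disc}}
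Fix $t$ and $\delta$, and put
\[
T=\gamma t,\qquad\ell=\log(1/\delta),\qquad R=34d+F_{0}/T.
\]
We index time backward from $t$: for $0\le j\le t$, let $\xi_{j}=x_{t-j}$ and $z_{j}=y_{t-j}$, and set
\[
\Psi_{j}=\sum_{n=t-j}^{t-1}\psi_{n},\qquad N_{j}=\sum_{n=t-j}^{t-1}\zeta_{n},\qquad
b_{j}=z_{j}-z_{0}-\gamma jg=-\gamma\sum_{i=1}^{j}\big(v(\xi_{i})+g\big)-N_{j}.
\]
The dyadic windows have lengths $j_{k}=2^{k}\lceil1/\gamma\rceil$, $k\ge0$, so that $T_{k}=\gamma j_{k}\in[2^{k},2^{k+1}]$.
Let $m$ be the number of $k\ge1$ with $j_{k}\le t$.
Whenever $j_{k}\le t$, put
\[
e_{k}=\gamma\sum_{i=0}^{j_{k}-1}D(\xi_{i}),\qquad a_{k}^{2}=e_{k}/T_{k},\qquad n_{k}=\ell+34dT_{k}.
\]
The sequence $e_{k}$ is nondecreasing.

\para{Step 1: The good event}
For $1\le j\le t$, let
\[
\Gamma_{j}=e^{\lambda\Psi_{j}}+e^{\dnorm{N_{j}}^{2}/(16\gamma j)-2d}.
\]
By the tower property, $\ex\,e^{\lambda\Psi_{j}}\le1$ and $\ex\,e^{\ip{N_{j}}{z}}\le e^{\gamma j\norm{z}^{2}/2}$.
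Hence $\ex\,\Gamma_{j}\le2$ by Lemma~\ref{lem:subG}.
Let $B_{k}=\{j_{k-1},\dotsc,j_{k}-1\}$.
By Markov's inequality, the event
\begin{equation}
\label{eq:good}
\Gamma_{t}+\sum_{k=1}^{m}\frac{2^{-k}}{|B_{k}|}\sum_{j\in B_{k}}\Gamma_{j}\le\frac4\delta
\end{equation}
has probability at least $1-\delta$.
We work on this event from now on, and the rest of the argument is deterministic.
Summing \eqref{eq:step} over all steps and using $\lambda\Psi_{t}\le\ell+2$, we get
\begin{equation}
\label{eq:global}
\tfrac12\norm{x_{t}}^{2}+\theta\gamma\sum_{i=0}^{t-1}D(\xi_{i})\le2F_{0}+32dT+2+\ell/\lambda.
\end{equation}

\para{Step 2: A starting point for each window}
We claim that, for each $1\le k\le m$, there is an index $j=j(k)\in B_{k}$ such that
\begin{align}
D(\xi_{j})&\le4(e_{k}-e_{k-1})/T_{k},\label{eq:a}\\
\dnorm{b_{j}}&\le\sqrt{T_{k}}\,\big(\kappa\sqrt{e_{k}}+4\sqrt{n_{k}}\big),\label{eq:b}\\
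\tfrac12\norm{\xi_{0}-\xi_{j}}^{2}+\theta e_{k-1}&\le\ip{b_{j}}{\xi_{j}}+\gamma j\ip{g}{\xi_{j}}+\gamma\norm{\xi_{j}}^{2}+\ell/\lambda+34dT_{k}.\label{eq:c}
\end{align}
Fewer than half the terms of a finite nonnegative sequence exceed twice its mean.
Hence, for some $j\in B_{k}$, both $D(\xi_{j})$ and $\Gamma_{j}$ are at most twice their means over $B_{k}$.
This gives \eqref{eq:a} and, by \eqref{eq:good}, $\log\Gamma_{j}\le\ell+(k+3)\log2\le\ell+2T_{k}$.
Therefore,
\[
\Psi_{j}\le\ell/\lambda+2T_{k},\qquad\dnorm{N_{j}}^{2}\le16T_{k}(\ell+2T_{k}+2d)\le16T_{k}n_{k}.
\]
Since $j<j_{k}$, the Cauchy--Schwarz inequality gives $\gamma\sum_{i=1}^{j}\norm{\xi_{i}}\le\sqrt{T_{k}e_{k}}$, and \eqref{eq:b} follows from \eqref{eq:D}.
Next, summing \eqref{eq:step} over the last $j\ge j_{k-1}$ steps gives
\[
\Phi(z_{0})-\Phi(z_{j})\le\gamma\norm{\xi_{j}}^{2}-\theta e_{k-1}+32dT_{k}+\Psi_{j},
\]
while \eqref{eq:convex} gives
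\[
\Phi(z_{0})-\Phi(z_{j})\ge-\ip{b_{j}+\gamma jg}{\xi_{j}}+\tfrac12\norm{\xi_{0}-\xi_{j}}^{2}.
\]
Combining the two yields \eqref{eq:c}.

\para{Step 3: The packing argument}
Let $\Lambda=2(200\kappa/\theta)^{2}$, $M=\lfloor(97\kappa/\theta)^{d}\rfloor$ and $C_{1}=32\Lambda^{M}/\theta$.
We claim that
\begin{equation}
\label{eq:crude}
e_{k}\le C_{1}(\ell+RT_{k})\qquad\text{for all $1\le k\le m$.}
\end{equation}
Suppose that this fails at $\bar k$, and put $A=32\,\theta^{-1}(R+\ell/T_{\bar k})$, so that $a_{\bar k}^{2}>\Lambda^{M}A$.
Since $T_{m}>T/2$ and $T\ge T_{\bar k}\ge1$, the bound \eqref{eq:global} gives $a_{m}^{2}\le A$.
Thus, for each level $i=0,\dotsc,M$, there is a first index $k=k_{i}>\bar k$ with $a_{k}^{2}\le\Lambda^{i}A$.
At this index, $a_{k-1}^{2}>\Lambda^{i}A\ge a_{k}^{2}\ge a_{k-1}^{2}/2$.
Since also $n_{k}/T_{k}\le\theta A/32$, we obtain
\[
\Lambda^{i}A/2<a_{k}^{2}\le\Lambda^{i}A,\qquad e_{k-1}>e_{k}/2,\qquad n_{k}\le\theta e_{k}/16.
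\]
Let $j=j(k)$.
Then \eqref{eq:a} gives $D(\xi_{j})\le2a_{k}^{2}$, and hence $\gamma\norm{\xi_{j}}^{2}\le\theta e_{k}/16$.
Likewise, \eqref{eq:b} gives $\dnorm{b_{j}}\le2\kappa T_{k}a_{k}$, and \eqref{eq:c} gives $\ip{b_{j}}{\xi_{j}}+\gamma j\ip{g}{\xi_{j}}\ge\theta e_{k}/4$.
We attach to level $i$ the quantities
\[
a=a_{k},\qquad\tau=\gamma j\in[T_{k}/2,T_{k}],\qquad w=\frac{b_{j}}{\tau a},\qquad p=\frac{\xi_{j}}{a},\qquad q=\frac{\ip{g}{\xi_{j}}}{a^{2}}\ge0.
\]
In these terms, the estimates above give
\begin{equation}
\label{eq:level}
\norm{p}^{2}+q\le2,\qquad\dnorm{w}\le4\kappa,\qquad\ip{w}{p}+q\ge\theta/4.
\end{equation}

Now take a lower level $i'<i$, and mark its quantities with primes.
Put $\rho=a'/a$ and $\mu=\tau/\tau'$.
Then $\rho^{2}\le2/\Lambda$, that is, $\rho\le\theta/(200\kappa)$.
Since $k'\ge k$, we have $T_{k'}a'^{2}\ge T_{k}a^{2}$, so $\mu\le2\rho^{2}$.
Moreover,
\[
z_{j'}-z_{j}=\tau'a'w'-\tau aw+(\tau'-\tau)g,\qquad\xi_{j'}-\xi_{j}=a(\rho p'-p).
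\]
Dividing the monotonicity inequality $\ip{z_{j'}-z_{j}}{\xi_{j'}-\xi_{j}}\ge0$ by $\tau'a'a$, we get
\[
0\le\ip{w'-(\mu/\rho)w}{\rho p'-p}+(1-\mu)(\rho q'-q/\rho).
\]
As $(1-\mu)/\rho\ge1$ and $q\ge0$, this and \eqref{eq:level} give
\begin{align*}
\ip{w'}{p}+q
&\le\rho\ip{w'}{p'}+2\rho\dnorm{w}\norm{\rho p'-p}+\rho q'\\
&\le\big(4\sqrt2\,\kappa+12\sqrt2\,\kappa+2\big)\rho\le25\kappa\rho\le\theta/8.
\end{align*}
Subtracting this from the last inequality of \eqref{eq:level} gives $\ip{w-w'}{p}\ge\theta/8$, so $\dnorm{w-w'}\ge\theta/12$.
We have found $M+1$ points in a ball of radius $4\kappa$ with pairwise distances at least $\theta/12$.
The volume bound allows at most $(1+96\kappa/\theta)^{d}<M+1$ such points.
This contradiction proves \eqref{eq:crude}.

\para{Step 4: The sharp constant}
Put
\[
\eta=\Big(\frac{\theta}{16\kappa}\Big)^{2},\qquad k_{\ast}=\Big\lceil\frac{\log(2C_{1})}{\log(1+\eta)}\Big\rceil,\qquad T_{\ast}=2^{k_{\ast}+1}\ge T_{k_{\ast}}.
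\]
We show that
\begin{equation}
\label{eq:final}
\frac{\norm{x_{t}}^{2}}{2(1+\theta)}\le\Big(\theta+\frac1\lambda\Big)\ell+2RT_{\ast}.
\end{equation}
If $m<k_{\ast}$, then $T\le T_{\ast}$, and \eqref{eq:final} follows from \eqref{eq:global}.

Otherwise, let $H=\ell+RT_{\ast}$ and $f_{k}=e_{k}+H$.
By \eqref{eq:crude}, $f_{k_{\ast}}\le2C_{1}H\le(1+\eta)^{k_{\ast}}f_{0}$.
Hence $f_{k}\le(1+\eta)f_{k-1}$ for some $1\le k\le k_{\ast}$.
Write $f=f_{k-1}$ and $j=j(k)$.
Then $e_{k}-e_{k-1}\le\eta f$, $e_{k}\le2f$ and $n_{k}\le f$, so \eqref{eq:a} and \eqref{eq:b} give
\[
D(\xi_{j})\le4\eta f/T_{k},\qquad\dnorm{b_{j}}\le6\kappa\sqrt{T_{k}f}.
\]
Since $T_{k}\ge2$, it follows that
\[
\ip{b_{j}}{\xi_{j}}+\big(\gamma j\ip{g}{\xi_{j}}+\gamma\norm{\xi_{j}}^{2}\big)+\frac{\norm{\xi_{j}}^{2}}{2\theta}
\le12\kappa\sqrt\eta\,f+4\eta f+\frac{\eta f}{\theta}\le\theta f=\theta e_{k-1}+\theta H.
\]
By the triangle inequality, Young's inequality and \eqref{eq:c},
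\[
\frac{\norm{x_{t}}^{2}}{2(1+\theta)}\le\frac{\norm{\xi_{0}-\xi_{j}}^{2}}{2}+\frac{\norm{\xi_{j}}^{2}}{2\theta}\le\theta H+\frac\ell\lambda+34dT_{\ast},
\]
which proves \eqref{eq:final}.

By \eqref{eq:params}, $2(1+\theta)(\theta+1/\lambda)\le(1+\theta)(1+7\theta)\le1+\eps$.
Thus $\norm{x_{t}}^{2}\le(1+\eps)\ell+5RT_{\ast}$, which gives \eqref{eq:disc} with $C=170\,d\,T_{\ast}$.
Since $k_{\ast}=O(\eta^{-1}M\log\Lambda)$, this constant satisfies \eqref{eq:C}.

\para{Step 5: Long-run bounds}
The bound \eqref{eq:longrun} is trivial if $r^{2}\le Cs^{2}$.
Otherwise, take any $\delta<1$ larger than its right-hand side.
For all large $t$, the right-hand side of \eqref{eq:disc} is then less than $r^{2}$, which proves \eqref{eq:longrun} for $x_{t}$.
Averaging over $t$ gives the bound on the expected fraction of time.
For the almost sure bound, apply the Borel--Cantelli lemma with $\delta=t^{-1-1/k}$, and let $k\to\infty$.
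\qed

\subsection{Proof of Proposition~\ref{prop:regular} in discrete time}
In normalized units, $r_{0}^{2}=64d/\theta$.
Let $a=32\lambda d\gamma$ and $B=e^{\lambda(\bar F+r_{0}^{2}/2)}$.
If $\norm{x_{n+1}}>r_{0}$, then $\lambda\theta\gamma D(x_{n+1})\ge2a$; otherwise, $e^{\lambda V_{n+1}}\le B$.
In both cases,
\[
e^{2a}e^{\lambda V_{n+1}}\le e^{\lambda V_{n+1}+\lambda\theta\gamma D(x_{n+1})}+(e^{2a}-1)B.
\]
By Lemma~\ref{lem:step}, $\ex\,e^{\lambda V_{n+1}}\le e^{-a}\,\ex\,e^{\lambda V_{n}}+(1-e^{-2a})B$.
Iterating and applying Markov's inequality, we obtain
\begin{equation}
\label{eq:regular}
\prob(\norm{x_{t}}>r)\le\big(e^{2\lambda F_{0}-32\lambda d\gamma t}+2B\big)\,e^{-\lambda r^{2}/2}.
\end{equation}
The claim is trivial if $r^{2}\le r_{0}^{2}+2\bar F$.
Otherwise, it follows from \eqref{eq:regular} and $\lambda/2\ge1/(1+\eps)$.
\qed

\section{Proofs in continuous time}
\label{app:cont}

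\subsection{The upper bounds}
Fix $t>0$, and consider the Euler--Maruyama scheme for \eqref{eq:SFTRL} with step $\gamma=t/n$.
This is \eqref{eq:FTRL} with
\[
U_{k}=\gamma^{-1}G(x_{k})\big[W((k+1)\gamma)-W(k\gamma)\big],
\]
and \eqref{eq:subG} holds with $\sigma^{2}/\gamma$ in place of $\sigma^{2}$.
Its noise scale is therefore the same as that of \eqref{eq:SFTRL}.
For large $n$, Theorem~\ref{thm:disc} shows that $x_{n}$ satisfies the bound \eqref{eq:cont} with probability at least $1-\delta$.
The coefficients $v\circ Q$ and $G\circ Q$ are globally Lipschitz, so $y_{n}\to Y(t)$ in probability \cite[Theorem~10.2.2]{KP92}, and hence $x_{n}\to X(t)$.
Since \eqref{eq:cont} defines a closed set, Theorem~\ref{thm:cont} follows from the portmanteau theorem.
Corollary~\ref{cor:longrun} follows as in Step~5 above.
The bound \eqref{eq:regular} passes to the limit in the same way, which proves Proposition~\ref{prop:regular} in continuous time.
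\qed

\subsection{Proof of Theorem~\ref{thm:lower}}
In this proof, $|\cdot|$ is the Euclidean norm and $\mathbb{C}^{n}$ carries its real inner product.
Put
\[
\eta=\sqrt{192/\kappa},\qquad n=\lfloor(d-3)/4\rfloor,\qquad S=\eta^{-n/16}.
\]
We have $n\ge d/5$ and $n>16$.
For $\kappa_{0}$ large enough, $\eta\le220^{-4}$ and $S\ge\kappa^{n/64}\ge\kappa^{d/320}\ge\kappa^{1/4}$.

\para{Step 1: A rotation that takes long to return}
We claim that there are $\omega_{1},\dotsc,\omega_{n}\in[1,2]$ such that $\rho(l)=n^{-1}\sum_{m}\cos(\omega_{m}l)$ satisfies
\begin{equation}
\label{eq:rho}
1-\rho(l)\ge13\eta\qquad\text{for all $l\in[1,S]$.}
\end{equation}
Draw the $\omega_{m}$ independently and uniformly from $[1,2]$, and fix $l\ge1$.
The set where $1-\cos\le30\eta$ is covered by intervals of length $\pi\sqrt{60\eta}$ centered at the multiples of $2\pi$, and $[l,2l]$ meets at most $l/(2\pi)+2$ of them.
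Hence $\prob(1-\cos(\omega_{m}l)\le30\eta)\le55\sqrt\eta$.
If $1-\rho(l)\le15\eta$, this event occurs for at least $n/2$ indices $m$.
Therefore,
\[
\prob\big(1-\rho(l)\le15\eta\big)\le2^{n}(55\sqrt\eta)^{n/2}\le\eta^{n/8}.
\]
The grid $1,1+\eta,1+2\eta,\dotsc$ has at most $S/\eta$ points in $[1,S]$, and $\eta^{n/8}S/\eta<1$.
Thus, for some choice of frequencies, $1-\rho>15\eta$ on the whole grid.
Since $|\rho'|\le2$, this proves \eqref{eq:rho}.

\para{Step 2: A field and an expanding spiral}
Let $\Omega=\operatorname{diag}(\mathrm{i}\omega_{1},\dotsc,\mathrm{i}\omega_{n})$.
On $E=\R\times\mathbb{C}^{n}$, define
\[
w(z_{0},z)=\big(-z_{0}+2(1-\eta)|z|,\ -z+5\eta\,\Omega z\big).
\]
This field is $4$-Lipschitz.
Since $\Omega$ is skew and $2|z_{0}||z|\le z_{0}^{2}+|z|^{2}$, it also satisfies $\ip{w(p')-w(p)}{p'-p}\le-\eta|p'-p|^{2}$ for all $p,p'\in E$.
For $\vartheta\in[0,S]$, let
\[
z(\vartheta)=n^{-1/2}\big(e^{\mathrm{i}\omega_{m}\vartheta}\big)_{m=1}^{n},\qquad c(\vartheta)=e^{\vartheta}\big(1-\eta,\,z(\vartheta)\big).
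\]
Then $w(c(\vartheta))=e^{\vartheta}(1-\eta,\,-z(\vartheta)+5\eta z'(\vartheta))$.
We have $\ip{z(\vartheta)}{z(\vartheta+l)}=\rho(l)$ and $\ip{z'(\vartheta)}{z(\vartheta+l)}=-\rho'(l)$, so
\[
\ip{w(c(\vartheta))}{c(\vartheta+l)-c(\vartheta)}=e^{2\vartheta+l}\big[1-\rho(l)-5\eta\rho'(l)-(2\eta-\eta^{2})(1-e^{-l})\big].
\]
If $0\le l\le1$, then $-\rho'(l)\ge0.45\,l$, because $\sin x\ge0.45x$ on $[0,2]$; the bracket is then at least $\eta l/4$.
If $1\le l\le S$, the bracket is at least $13\eta-10\eta-2\eta=\eta$ by \eqref{eq:rho}.
As $e^{l}\ge l$, both cases give
\begin{equation}
\label{eq:forward}
\ip{w(c(a))}{c(b)-c(a)}\ge\frac\eta4(b-a)\qquad\text{for all $0\le a\le b\le S$.}
\end{equation}

\para{Step 3: A regularizer that follows the spiral}
Let $M=\max_{[0,S]}|c'|$ and $\beta=64M^{2}/\eta$, and define
\[
y(b)=\int_{0}^{b}e^{-\beta\vartheta}w(c(\vartheta))\,d\vartheta,\qquad
I(a,b)=\int_{a}^{b}\ip{y'(\vartheta)}{c(\vartheta)-c(a)}\,d\vartheta.
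\]
If $b\le a$, then \eqref{eq:forward} gives $I(a,b)\ge\frac\eta8e^{-\beta S}(a-b)^{2}$.
If $b\ge a$, then \eqref{eq:forward} and the Lipschitz bound on $w$ give
\[
I(a,b)\ge e^{-\beta a}\int_{0}^{b-a}e^{-\beta l}\Big(\frac\eta4l-4M^{2}l^{2}\Big)dl
\ge\frac\eta8e^{-\beta a}\int_{0}^{b-a}le^{-\beta l}\,dl\ge\frac{\eta}{16}e^{-\beta S}(b-a)^{2}.
\]
Here we used $\int_{0}^{x}l^{2}e^{-\beta l}dl\le\frac2\beta\int_{0}^{x}le^{-\beta l}dl$, which follows by integration by parts.
Hence, with $k=\eta e^{-\beta S}/(8M^{2})$,
\begin{equation}
\label{eq:interp}
I(a,b)\ge\frac k2|c(a)-c(b)|^{2}\qquad\text{for all $a,b\in[0,S]$.}
\end{equation}
Now define $h_{0}=\max_{b\in[0,S]}\phi_{b}$ on $E$, where
\[
\phi_{b}(p)=\ip{y(b)}{p}-\int_{0}^{b}\ip{y'(\vartheta)}{c(\vartheta)}\,d\vartheta+\frac k2|p-c(b)|^{2}.
\]
The function $h_{0}$ is finite, continuous and $k$-strongly convex.
By \eqref{eq:interp},
\[
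\phi_{b}(c(a))-\phi_{a}(c(a))=-I(a,b)+\frac k2|c(a)-c(b)|^{2}\le0.
\]
Thus, at $p=c(a)$ the maximum is attained for $b=a$, and $y(a)=\nabla\phi_{a}(c(a))\in\partial h_{0}(c(a))$.
In other words, the mirror map $Q_{0}$ of $h_{0}$ satisfies $Q_{0}(y(a))=c(a)$.
Change time to $\tau=\int_{0}^{\vartheta}e^{-\beta l}dl$, and let $\tau_{\ast}$ correspond to $\vartheta=S$.
The curve $y$ then becomes a solution $\bar y$ on $[0,\tau_{\ast}]$ of
\begin{equation}
\label{eq:ode}
\frac{d\bar y}{d\tau}=w(Q_{0}(\bar y)),\qquad\bar y(0)=0,\qquad\text{with } Q_{0}(0)=c(0),\quad Q_{0}(\bar y(\tau_{\ast}))=c(S).
\end{equation}

\para{Step 4: The game}
Players $1$ and $2$ choose actions in $E$, and player $3$ in $\R^{d-4n-2}$, whose dimension is at least $1$.
Let $A=32/\eta$ and $w_{0}=w(c(0))$, so that $|w_{0}|\le2$.
For $\{i,j\}=\{1,2\}$, set
\[
u_{i}(x)=-\frac A2|x_{i}-x_{j}|^{2}+\big\langle w(x_{j})+(|x_{3,1}|-1)w_{0},\,x_{i}\big\rangle,\qquad u_{3}(x)=-\frac A2|x_{3}|^{2},
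\]
where $x_{3,1}$ is the first coordinate of $x_{3}$.
Then
\[
v_{i}(x)=A(x_{j}-x_{i})+w(x_{j})+(|x_{3,1}|-1)w_{0},\qquad v_{3}(x)=-Ax_{3}.
\]
This field vanishes at $\eq=(c(0),c(0),0)$, and it is Lipschitz with constant $2A+4+2\sqrt2\le3A$.
For $\Delta=x'-x$, put $P=4|\Delta_{1}-\Delta_{2}|+2|\Delta_{3}|$.
By Step~2 and Young's inequality,
\begin{align*}
\ip{v(x')-v(x)}{\Delta}
&\le-A|\Delta_{1}-\Delta_{2}|^{2}-A|\Delta_{3}|^{2}+\sum_{i=1,2}\big(P|\Delta_{i}|-\eta|\Delta_{i}|^{2}\big)\\
&\le-A|\Delta_{1}-\Delta_{2}|^{2}-A|\Delta_{3}|^{2}+\frac{P^{2}}{\eta}-\frac\eta2\sum_{i=1,2}|\Delta_{i}|^{2}
\le-\frac\eta2|\Delta|^{2},
\end{align*}
because $P^{2}\le32|\Delta_{1}-\Delta_{2}|^{2}+8|\Delta_{3}|^{2}$.
Thus \eqref{eq:mon} holds with $\alpha=\eta/2$ and $L=3A=\kappa\alpha$.

For $T\ge1/k$, let $h^{T}(x)=Th_{0}(x_{1})+Th_{0}(x_{2})+|x_{3}|^{2}/2$.
This regularizer is $1$-strongly convex, the first two players have mirror map $y\mapsto Q_{0}(y/T)$, and $Q(0)=\eq$.
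Finally, take $G=\sigma I$ with $\sigma^{2}=\pi A$, so that $s^{2}=\pi\kappa/3\le2\kappa$.

\para{Step 5: Averaging}
The process $Z=X_{3,1}$ does not depend on $T$.
It is an Ornstein--Uhlenbeck process with stationary variance $\pi/2$, so $|Z|$ has stationary mean $1$.
For $\{i,j\}=\{1,2\}$, the rescaled scores $\bar Y_{i}(\tau)=Y_{i}(T\tau)/T$ satisfy
\[
\bar Y_{i}(\tau)=\int_{0}^{\tau}\Big[A\big(Q_{0}(\bar Y_{j})-Q_{0}(\bar Y_{i})\big)+w\big(Q_{0}(\bar Y_{j})\big)\Big]d\tau'+\frac{\mathcal{E}_{i}(T\tau)}{T},
\]
where $\mathcal{E}_{i}(t)=w_{0}\int_{0}^{t}(|Z(t')|-1)\,dt'+\sigma W_{i}(t)$.
By the ergodic theorem and the strong law for Brownian motion, $\mathcal{E}_{i}(t)/t\to0$ almost surely.
Since $\mathcal{E}_{i}$ is continuous, $\mathcal{E}_{i}(T\tau)/T\to0$ uniformly on $[0,\tau_{\ast}]$ as $T\to\infty$.
Without this term, the system has Lipschitz coefficients that do not depend on $T$, and by \eqref{eq:ode} its solution is $(\bar y,\bar y)$.
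Gr\"onwall's inequality therefore gives $X_{1}^{T}(\tau_{\ast}T)\to c(S)$ almost surely.

Since $|c(S)|=e^{S}|c(0)|$ and $|c(0)|\ge1$, we have $|c(S)-c(0)|\ge e^{S}-1$.
As $S\ge\kappa^{1/4}$, for $\kappa_{0}$ large enough we get
\[
|c(S)-c(0)|^{2}>2\kappa e^{S}\ge\exp\big(\kappa^{d/320}\big)\,s^{2}.
\]
This proves the second assertion of the theorem.
The bound on $C$ follows by applying \eqref{eq:cont} with $\delta=1/2$ and $F_{0}=0$.
\qed

\end{document}
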